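\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\title{Asymptotic prime divisors over complete intersections via the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
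\noindent
Let $I$ be an ideal in a local complete intersection $A$, and let $M,N$ be finitely generated $A$-modules. By a theorem of Ghosh and Puthenpurakal, only finitely many primes are associated to the modules $\Ext_A^i(M,N/I^nN)$, and for large $i$ and $n$ the set of associated primes depends only on the parity of $i$. We obtain both statements from one short argument. The Artin--Rees lemma, applied to the cochains on an Eisenbud--Shamash resolution, shows that the elements killed by $I$ in these Ext modules form a finitely generated bigraded module. The geometric versions of the theorem and the eventual constancy of $\cx_A(M,N/I^nN)$ follow.
\end{abstract}

\section{Introduction}

Let $I$ be an ideal in a commutative Noetherian ring $A$, and let $M,N$ be finitely generated $A$-modules. The sets $\Ass_A(N/I^nN)$ are eventually constant, by a theorem of Brodmann \cite{Br}. For each fixed $i$, the same holds for the associated primes of $\Tor_i^A(M,A/I^n)$, by Melkersson and Schenzel \cite{MS}, and of $\Ext_A^i(M,N/I^nN)$, by Katz and West \cite{KW}. When $i$ varies together with $n$, there are two statements to consider:
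\begin{itemize}
\item[(F)] The set $\bigcup_{i,n\geqslant0}\Ass_A\bigl(\Ext_A^i(M,N/I^nN)\bigr)$ is finite.
\item[(S)] There are $i_0,n_0\geqslant 0$ such that, whenever $i\geqslant i_0$, $n\geqslant n_0$ and $e\in\{0,1\}$,
\[
\Ass_A\bigl(\Ext_A^{2i+e}(M,N/I^nN)\bigr)=\Ass_A\bigl(\Ext_A^{2i_0+e}(M,N/I^{n_0}N)\bigr).
\]
\end{itemize}
Puthenpurakal \cite{Pu} asked whether (F) holds. Ghosh and Puthenpurakal \cite{GP} established (F) and (S) over local complete intersections.

Their starting point is a theorem of \cite{Pu}, which extends one of Gulliksen \cite{Gu}: if $\bigoplus_nN_n$ is finitely generated over the Rees ring of $I$, then $\bigoplus_{i,n}\Ext_A^i(M,N_n)$ is finitely generated once the cohomology operators are adjoined. This does not apply to $N_n=N/I^nN$, so they reach (F) and (S) by separate arguments with long exact sequences. For (S), they localize and study the socles of the Ext modules by means of Hilbert series in two variables. A gap in their proof of (S) was repaired in \cite{GPc}; see also \cite[Section~3.3]{Gh}.

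In this note we prove (F) and (S) together. An $A$-module killed by a power of $I$ has the same associated primes as its submodule of elements killed by $I$. We show that, for $e=0,1$,
\[
W=\bigoplus_{i,n\geqslant0}\bigl(0:_{\Ext_A^{2i+e}(M,N/I^nN)}I\bigr)
\]
is, after completing $A$, a finitely generated module over a standard bigraded polynomial ring. For such a module both assertions are elementary. The proof uses no long exact sequences, no Hilbert functions, and neither of the finite generation theorems of \cite{Gu,Pu}. It quotes the Eisenbud--Shamash resolution, the Artin--Rees lemma, and flat base change for associated primes.

The module structure on $W$ comes from a direct sum decomposition, Lemma~\ref{lem:split}, which has close predecessors. Ghosh, Nanduri and Pramanik \cite{GNP} showed that
\[
\Ass_A(N/I^nN)=\Ass_A(0:_NI)\cup\Ass_A(I^{n-1}N/I^nN)\quad\text{for }n\gg0.
\]
Islam, Mandal and Sahoo \cite[Theorem~3.2 and Remark~3.3]{IMS} obtained essentially the decomposition that we use, and applied it to Ext and Tor in one fixed degree. We give a shorter proof of it by applying the Artin--Rees step of Katz and West (\cite[proof of Proposition~3.4]{KW}; see \cite[Lemma~3.1]{GPr}) to one auxiliary map. Computing Ext from a finitely generated differential module over the ring of operators is also a known technique; see \cite{AB,EP}. Our contribution is to carry out the decomposition over that ring. It then holds in all cohomological degrees at once, and this makes $W$ finitely generated.

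Section~\ref{sec:structure} describes the cochain complex and records two standard lemmas. Section~\ref{sec:main} contains the proof of (F) and (S). The last two sections recover the other results of \cite{GP}: those on varieties in Section~\ref{sec:geometric}, and the one on complexity in Section~\ref{sec:support}.

\section{Module structure on cochains}\label{sec:structure}

All rings are commutative and Noetherian, and $0\in\mathbb N$. The aim of this section is to express all the Ext modules of a given parity through a single map of finitely generated modules.

We recall the resolution of Shamash \cite{Sh} and Eisenbud \cite[Theorems~7.1 and~7.2]{Ei}; see also \cite[Propositions~3.4.2 and~4.1.4]{EP}. Let $A=Q/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is a regular sequence in a ring $Q$, and let $\mathscr T:=A[t_1,\ldots,t_c]$ be a polynomial ring. Let $\Gamma$ be the free $A$-module with basis $y^{(\alpha)}$, $\alpha\in\mathbb N^c$, where $y^{(\alpha)}$ has homological degree $2|\alpha|$. It is a $\mathscr T$-module via $t^\beta y^{(\alpha)}=y^{(\alpha-\beta)}$, read as $0$ if $\alpha-\beta\notin\mathbb N^c$.

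\begin{theorem}[Eisenbud--Shamash]\label{thm:ES}
Let $M$ be a finitely generated $A$-module and $\mathbb F$ a free resolution of $M$ over $Q$. There are $Q$-linear maps $\sigma_\beta:\mathbb F\to\mathbb F$ of degree $2|\beta|-1$, for $\beta\in\mathbb N^c$, such that $\mathbb G:=\Gamma\otimes_Q\mathbb F$, with the differential $\sum_\beta t^\beta\otimes\sigma_\beta$, is a free resolution of $M$ over $A$.
\end{theorem}

\begin{para}\label{para:model}
Assume that $\mathbb F$ has finite total rank, so that each term $G_j$ of $\mathbb G$ has finite rank. For a finitely generated $A$-module $N$, put $L^j:=\Hom_A(G_j,N)$ and $L:=\bigoplus_jL^j$. The differential of $\mathbb G$ commutes with the action of $\mathscr T$ on $\Gamma$. Hence $L$ is a $\mathscr T$-module and its differential $d$ is $\mathscr T$-linear. The graded $A$-dual of $\Gamma$ is $\mathscr T$, so
\[
L\cong\mathscr T\otimes_A\Hom_Q(\mathbb F,N)
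\]
is finitely generated over $\mathscr T$.

Fix $e\in\{0,1\}$, grade $\mathscr T$ by $\deg t_j=1$, and set
\[
C:=\bigoplus_{i\geqslant0}L^{2i+e}/dL^{2i+e-1},\qquad D:=\bigoplus_{i\geqslant0}L^{2i+e+1},
\]
with the $i$th summands in degree $i$. As subquotients of $L$, these are finitely generated graded $\mathscr T$-modules, and $d$ induces a homomorphism $\delta:C\to D$ of degree zero. For an ideal $I$ of $A$ and $n\geqslant 0$, put
\begin{equation}\label{eq:VW}
V_n:=\Ker\bigl(C/I^nC\xrightarrow{\ \delta\ }D/I^nD\bigr),\qquad W_n:=(0:_{V_n}I).
\end{equation}
Since $\Hom_A(G_j,N/I^nN)=L^j/I^nL^j$, the graded components of $V_n$ are
\begin{equation}\label{eq:Ext}
(V_n)_i\cong\Ext_A^{2i+e}(M,N/I^nN)\quad\text{for all }i,n\geqslant0.
\end{equation}
\end{para}

The next lemma is well known; see \cite[Section~3]{We}. We include its proof.

\begin{lemma}\label{lem:bigraded}
Let $A$ be a ring, and bigrade $\mathscr S:=A[t_1,\ldots,t_c,x_1,\ldots,x_r]$ by $\deg t_j=(1,0)$ and $\deg x_j=(0,1)$. If $E$ is a finitely generated bigraded $\mathscr S$-module, then $\bigcup_{i,n}\Ass_A(E_{i,n})$ is finite, and $\Ass_A(E_{i,n})$ is constant once $i$ and $n$ are both large.
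\end{lemma}

\begin{proof}
The union is $\Ass_A(E)$. It is finite because $E$ has a finite filtration with factors $\mathscr S/\mathfrak P$, with $\mathfrak P$ prime, and $\Ass_A(\mathscr S/\mathfrak P)=\{\mathfrak P\cap A\}$.

We may therefore treat one prime $\mathfrak p\in\Ass_A(E)$ at a time. Put $H:=(0:_E\mathfrak p)\otimes_AA_{\mathfrak p}$, so that $\mathfrak p\in\Ass_A(E_v)$ exactly when $H_v\neq0$. Order the bidegrees componentwise, and choose $u$ such that $H$ is generated over $\mathscr S\otimes_AA_{\mathfrak p}$ in bidegrees $\leqslant u$. Then $H_w=\mathscr S_{w-v}H_v$ for $w\geqslant v\geqslant u$. So either $H_v\neq0$ for every $v\geqslant u$, or there is a $v$ with $H_w=0$ for every $w\geqslant v$.
\end{proof}

To pass to completions and open covers, we use the following form of \cite[Theorem~23.2]{Ma}.

\begin{lemma}\label{lem:flat}
Let $B_1,\ldots,B_m$ be flat $A$-algebras, and let $X\subseteq\Spec A$ be the union of the images of their spectra. For every $A$-module $E$,
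\[
\Ass_A(E)\cap X=\bigcup_{j=1}^m\{\mathfrak q\cap A:\mathfrak q\in\Ass_{B_j}(E\otimes_AB_j)\}.
\]
\end{lemma}

The formation of $\Ext_A^i(M,N/I^nN)$ commutes with flat base change. Thus, if $X=\Spec A$, then (F) and (S) hold over $A$ as soon as they hold after extension to each $B_j$.

\section{Asymptotic associated primes: Finiteness and stability}\label{sec:main}

This section proves (F) and (S) for local complete intersections (Corollary~\ref{cor:main}). We begin with quotients by a regular sequence. The following statement contains Theorems~3.1 and~4.1 of \cite{GP}, where $Q$ is also assumed to have finite Krull dimension.

\begin{theorem}\label{thm:main}
Let $A=Q/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is a regular sequence in a Noetherian ring $Q$. Then {\rm(F)} and {\rm(S)} hold for every ideal $I$ of $A$ and all finitely generated $A$-modules $M,N$ with $\projdim_Q(M)<\infty$.
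\end{theorem}

The theorem rests on the next lemma, whose proof closes the section.

\begin{lemma}\label{lem:split}
Let $\delta:C\to D$ be a degree zero homomorphism of finitely generated graded $\mathscr T$-modules, let $I$ be an ideal of $A$, and define $W_n$ by \eqref{eq:VW}. There are an integer $q\geqslant0$ and graded submodules $K,P$ of $C$, with $I^qC\subseteq P$, such that
\[
W_n\cong K\oplus\bigl(I^{n-q}P/I^nC\bigr)\quad\text{for all }n>q,
\]
as graded $\mathscr T$-modules.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a finite resolution $\mathbb F$ of $M$ by finitely generated projective $Q$-modules. Finitely many basic open subsets of $\Spec Q$, on each of which $\mathbb F$ is free, cover $\Spec A$. By Lemma~\ref{lem:flat} we may thus assume that $\mathbb F$ is free. Fix $e\in\{0,1\}$, and use the notation of \ref{para:model} and Lemma~\ref{lem:split}.

Put $W:=\bigoplus_{n\geqslant0}W_n$, bigraded by $W_{i,n}:=(W_n)_i$. Since $I^nV_n=0$, an element of $V_n$ with prime annihilator in $A$ is killed by $I$. So \eqref{eq:Ext} gives
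\begin{equation}\label{eq:Ass}
\Ass_A\bigl(\Ext_A^{2i+e}(M,N/I^nN)\bigr)=\Ass_A(W_{i,n})\quad\text{for all }i,n\geqslant0.
\end{equation}
Write $I=(a_1,\ldots,a_r)$ with $r\geqslant1$. For $1\leqslant j\leqslant r$, define $x_j:W_n\to W_{n+1}$ to be zero if $n\leqslant q$, and by
\[
x_j\,(z,\ p+I^nC):=(z,\ a_jp+I^{n+1}C)\qquad(z\in K,\ p\in I^{n-q}P)
\]
if $n>q$. These maps are $\mathscr T$-linear and commute with one another, so $W$ is a bigraded module over $\mathscr S=\mathscr T[x_1,\ldots,x_r]$. Looking at the two summands separately, we see that
\begin{equation}\label{eq:generation}
W_{n+1}=x_1W_n+\cdots+x_rW_n\quad\text{for }n>q.
\end{equation}
Hence $W$ is generated over $\mathscr S$ by $W_0,\ldots,W_{q+1}$. Each of these is a subquotient of $C$, and so is finitely generated over $\mathscr T$. Therefore Lemma~\ref{lem:bigraded} applies to $W$. Together with \eqref{eq:Ass}, for $e=0$ and $e=1$, it gives (F) and (S).
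\end{proof}

\begin{corollary}\label{cor:main}
If $A$ is a local complete intersection, then {\rm(F)} and {\rm(S)} hold for every ideal $I$ and all finitely generated $A$-modules $M,N$.
\end{corollary}

\begin{proof}
The completion $\widehat A$ is the quotient of a regular local ring $Q$ by a regular sequence, and $\projdim_Q(\widehat M)<\infty$. Apply Theorem~\ref{thm:main} over $\widehat A$, and then Lemma~\ref{lem:flat} to the faithfully flat map $A\to\widehat A$.
\end{proof}

It remains to prove the decomposition.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
With $I=(a_1,\ldots,a_r)$, consider the degree zero map
\[
\varphi:C\longrightarrow D':=D\oplus C^{r},\qquad z\longmapsto(\delta z,\,a_1z,\ldots,a_rz).
\]
Set $K:=\Ker\varphi$ and $P_n:=\varphi^{-1}(I^nD')$. An element $z$ lies in $P_n$ exactly when $\delta z\in I^nD$ and $Iz\subseteq I^nC$. Thus
\[
IK=0,\qquad IP_n\subseteq I^nC\subseteq P_n,\qquad W_n=P_n/I^nC.
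\]
Apply the Artin--Rees lemma, over $\mathscr T$, to $\varphi(C)\subseteq D'$ and to $K\subseteq C$. For $q$ large enough, it gives
\[
\varphi(C)\cap I^nD'=I^{n-q}\bigl(\varphi(C)\cap I^qD'\bigr)\ \text{ for }n\geqslant q,
\qquad K\cap I^qC\subseteq IK=0.
\]
Put $P:=P_q$, and let $n>q$. The first relation reads $\varphi(P_n)=\varphi(I^{n-q}P)$, so that
\[
P_n=K+I^{n-q}P.
\]
This sum is direct by the second relation, since $I^{n-q}P\subseteq IP\subseteq I^qC$. Its second summand contains $I^nC$, since $P\supseteq I^qC$. Dividing by $I^nC$ proves the lemma.
\end{proof}

\section{Asymptotic associated primes: Varieties}\label{sec:geometric}

Here we deduce Theorems~5.1 and~5.3 of \cite{GP}, which concern coordinate rings of varieties that are locally complete intersections. As in \cite{GP,Pu}, the method is to choose an open cover. We treat the affine case first.

\begin{theorem}\label{thm:affine}
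Let $Q$ be a regular ring of finite Krull dimension. Let $\mathfrak a$ be an ideal whose localization at each prime containing it is generated by a regular sequence. Then {\rm(F)} and {\rm(S)} hold over $A=Q/\mathfrak a$, for every ideal $I$ and all finitely generated modules $M,N$.
\end{theorem}

\begin{proof}
Given a prime $\mathfrak q\supseteq\mathfrak a$, choose $f_1,\ldots,f_c\in\mathfrak a$ whose images in $Q_{\mathfrak q}$ form a regular sequence generating $\mathfrak a_{\mathfrak q}$. The finitely generated modules
\[
\mathfrak a/(f_1,\ldots,f_c)\quad\text{and}\quad\bigl((f_1,\ldots,f_{j-1}):f_j\bigr)/(f_1,\ldots,f_{j-1})\quad(1\leqslant j\leqslant c)
\]
vanish at $\mathfrak q$, so some $g\notin\mathfrak q$ kills them all. Then $A_g$ is the quotient of $Q_g$ by a regular sequence. As $Q_g$ has finite global dimension, Theorem~\ref{thm:main} applies over $A_g$. Finitely many of the sets $\Spec A_g$ cover $\Spec A$, and Lemma~\ref{lem:flat} finishes the proof.
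\end{proof}

\begin{theorem}\label{thm:projective}
Let $A$ be a standard graded algebra over a field, with homogeneous maximal ideal $\mathfrak m$. Assume that the local rings of $\Proj A$ are complete intersections. Let $I$ be a homogeneous ideal, and let $M,N$ be finitely generated graded modules. Then {\rm(F)} and {\rm(S)} hold with $\Ass_A(-)\smallsetminus\{\mathfrak m\}$ in place of $\Ass_A(-)$.
\end{theorem}

\begin{proof}
The set $\Spec A\smallsetminus\{\mathfrak m\}$ is the union of finitely many sets $\Spec A_g$, with $g$ a non-nilpotent form of degree one. For such a $g$, the ring $A_g$ is a Laurent polynomial ring in $g$ over its degree zero part $B$. Write $B=Q/\mathfrak b$, with $Q$ a polynomial ring over the field. The local rings of $B$ are complete intersections, so $\mathfrak b$ is locally generated by regular sequences \cite[Theorem~21.2]{Ma}. By flatness, so is its extension to $Q[Y,Y^{-1}]$. Hence Theorem~\ref{thm:affine} applies to $A_g$. Now use Lemma~\ref{lem:flat} with $X=\Spec A\smallsetminus\{\mathfrak m\}$.
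\end{proof}

\section{Supports and complexity}\label{sec:support}

Let $(A,\mathfrak m,k)$ be a local complete intersection, and write $\mu$ for the minimal number of generators. The complexity $\cx_A(M,N)$ is the least $b\in\mathbb N$ for which $\mu(\Ext_A^i(M,N))=O(i^{b-1})$ as $i\to\infty$. The module $W$ also yields Theorem~6.1 of \cite{GP}.

\begin{theorem}
For every ideal $I$ of $A$ and all finitely generated $A$-modules $M,N$, the sequence $\cx_A(M,N/I^nN)$ is eventually constant in $n$.
\end{theorem}

\begin{proof}
Completion preserves $\mu$, so we may assume that $A$ is complete and use the notation from the proof of Theorem~\ref{thm:main}. By \eqref{eq:Ext}, the function $i\mapsto\mu(\Ext_A^{2i+e}(M,N/I^nN))$ is the Hilbert function of $V_n/\mathfrak mV_n$ over $k[t_1,\ldots,t_c]$. Thus $\cx_A(M,N/I^nN)$ is the larger of the Krull dimensions of this module for $e=0$ and $e=1$, where the zero module is given dimension $0$. Since
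\[
\Supp_{\mathscr T}(V_n/\mathfrak mV_n)=\Supp_{\mathscr T}(V_n)\cap\Supp_{\mathscr T}(\mathscr T/\mathfrak m\mathscr T),
\]
it suffices to show that $\Supp_{\mathscr T}(V_n)$ is eventually constant.

As $I^nV_n=0$, every nonzero localization of $V_n$ contains a nonzero element killed by $I$. So $V_n$ and $W_n$ have the same support. By \eqref{eq:generation}, the ideals $\ann_{\mathscr T}(W_n)$, $n>q$, form an ascending chain, which stabilizes because $\mathscr T$ is Noetherian.
\end{proof}

\end{document}
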